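\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\PP{\mathbb P}\def\F{\mathbb F}\def\Gm{\mathbb G_m}
\def\CH{\mathrm{CH}}\def\GL{\mathrm{GL}}\def\PGL{\mathrm{PGL}}\def\diag{\mathrm{diag}}
\def\PNC{\mathsf{PNC}_d}\def\E{\mathsf E}\def\sN{\mathsf N}
\def\fa{\mathfrak a}\def\fp{\mathfrak p}\def\ft{\mathfrak t}\def\ev{\mathrm{ev}}

\title{The integral Chow ring of the stack of plane nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give generators and relations, over $\Z$ and in every degree, for the Chow ring of the stack of plane curves with at worst nodes. We also determine the rational Chow ring of the stack of nodal hypersurfaces in every dimension.
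\end{abstract}

\tableofcontents

\section{Introduction}

Let $\PNC$ be the stack over $\mathbb C$ that parametrizes flat families of at worst nodal curves of degree $d$, embedded in a Brauer--Severi scheme of relative dimension $2$. Cela, Urundolil Kumaran and Yan \cite[Theorem 1]{CUY} computed its rational Chow ring, which for $d\ge4$ is $\Q[c_1]/(c_1^4)$.

In this paper we determine $\CH^*(\PNC)$ with integer coefficients, with no prime inverted and no restriction on $d$. The stack $\mathsf{PNC}_1$ classifies the stabilizer of a line, and its Chow ring is polynomial on generators of degrees $1$ and $2$. We therefore assume $d\ge2$.

The closest integral results concern small degrees. The case $d=2$ is due to Edidin and Fulghesu \cite{EF}. Pernice \cite{Pe} computed the Chow ring over $\Z[1/6]$ of $\overline{\mathcal M}_3$, in which $\mathsf{PNC}_4$ is open. Smooth cubics and smooth quartics were treated integrally by Fulghesu--Vistoli \cite{FV} and Di Lorenzo--Fulghesu--Vistoli \cite{DFV}; see also Bishop \cite{Bi}. With rational coefficients, Ascher and Lee \cite{AL} studied compact moduli of quartics, and Di Lorenzo \cite{DL} studied smooth complete intersections.

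\subsection{Results and methods}

Let $V$ be the standard representation of $\GL_3$ and let $t_1,t_2,t_3$ be the Chern roots of $V^\vee$. Put
\[
H=\tfrac d3(t_1+t_2+t_3),\qquad h_i=t_i-\tfrac13(t_1+t_2+t_3),\qquad P(h)=\prod_i(h-h_i)=h^3+c_2h-c_3 .
\]
These $c_2,c_3$ are normalized differently from those of \cite{CUY}. With $g=\binom{d-1}2$, $m=d(d-3)=2g-2$ and $s=2d-3$, define
\begin{align*}
r_2&=(m+2)(6H^2-mc_2),\\
r_3&=2sH\big(H^2-(m+1)c_2\big)+m(m+3)c_3,\\
r_4&=H\big(H^3+c_2H+s(2m+3)c_3\big).
\end{align*}

Suppose first that $d\equiv\epsilon \pmod 3$ with $\epsilon=\pm1$. Then $\PNC$ carries a bundle of rank $3$ with Chern classes $a_1=3H$, $a_2=3H^2+c_2$ and $a_3=H^3+c_2H+\epsilon c_3$. The expressions
\[
n_2=r_2,\qquad n_3=\epsilon r_3-2Hr_2,\qquad n_4=r_4-\epsilon Hr_3+H^2r_2
\]
are integer polynomials in the $a_i$.

\begin{theorem}\label{thm1}
If $3\nmid d$, then $\CH^*(\PNC)=\Z[a_1,a_2,a_3]/I$, where
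\[
I=\begin{cases}(2,a_1)\cdot(n_2,n_3,n_4)& d\text{ even},\\
(2n_2,\ n_3+a_1n_2,\ n_4-a_2n_2,\ a_3n_2)& d\text{ odd}.\end{cases}
\]
\end{theorem}

For $d=2$ this is the ideal $(4a_3,2a_1a_3,a_1^2a_3)$ of \cite{EF}. For $d=4$ it is
\[
(2,a_1)\cdot(12a_1^2-24a_2,\ 28a_3-10a_1a_2,\ 9a_1a_3).
\]

Now let $d=3e$. By Vistoli \cite[Theorem 3.7]{Vi},
\begin{equation}\label{vistoli}
\CH^*_{\PGL_3}=\Z[\gamma_2,\gamma_3,\delta,\rho]/(27\delta-4\gamma_2^3-\gamma_3^2,\ 3\rho,\ \gamma_2\rho,\ \gamma_3\rho),
\end{equation}
where $\deg\rho=4$ and the generators restrict on the torus to $3c_2$, $27c_3$, $4c_2^3+27c_3^2$ and $0$. Put $b_2=r_2/3$, $b_3=r_3$, $b_4=3r_4$, and
\begin{gather*}
j_2=3b_2,\qquad j_3=3b_3,\qquad j_4=b_4-2\gamma_2b_2,\qquad j_5=\gamma_3b_2-2\gamma_2b_3,\\
j_6=\tfrac13(4\gamma_2^2b_2+\gamma_3b_3-\gamma_2b_4),\qquad j_7=\tfrac13(4\gamma_2^2b_3+\gamma_3b_4-4\gamma_2\gamma_3b_2),\\
\theta=H^2\big((H^2+\gamma_2)(H^6+\delta)+\rho^2\big).
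\end{gather*}
Integral expressions for the $b_i$, $j_6$ and $j_7$ are given in \eqref{bj}.

\begin{theorem}\label{thm2}
If $d=3e$, then $\CH^*(\PNC)$ is the quotient of $\CH^*_{\PGL_3}[H]$ by the nine relations
\[
2j_2,\dots,2j_7,\qquad Hj_2+ej_3,\qquad Hj_3+e(j_4+\gamma_2j_2),\qquad Hj_4+ej_5
\]
and the two relations $3CH^2\delta$ and $C\theta$, where $C=8g^2(2g-1)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $d\ge4$. Then $\CH^2(\PNC)\cong\Z\oplus\Z/(8g\gcd(3,d))$. The ring $\CH^*(\PNC)$ has $p$-torsion if and only if $p$ divides $(2g-2)(2g-1)(2g)(2g+1)$.
\end{corollary}

The rational statement of \cite{CUY} persists in higher dimension, where we do not treat integer coefficients.

\begin{theorem}\label{thm3}
Let $n\ge2$ and $d\ge3$, with $(n,d)\ne(2,3)$. The stack of degree $d$ hypersurfaces in $\PP^n$ with at worst ordinary double points, taken modulo $\PGL_{n+1}$, has rational Chow ring $\Q[H]/(H^4)$, with $\deg H=1$.
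\end{theorem}

As in \cite{CUY}, we excise the non-nodal forms and resolve them by an incidence variety (\S\ref{sec:prelim}). This gives an ideal $J$ of relations. Integrally there can be further relations, coming from curves with several non-nodal points. We do not stratify those curves. Instead we reduce classes to a normal form modulo $J$, one prime at a time, and detect the normal forms on curves and families of curves with automorphisms (\S\S\ref{sec:sym}--\ref{sec:two}). For the use of finite subgroups in computing Chow rings, compare \cite{Ve,Vi}. Further relations appear only at the prime $3$ when $3\mid d$, and we construct them in \S\ref{sec:three}. That construction uses an integrality property of the Chern character (compare \cite{Ha}) and is in the spirit of Vishik's symmetric operations \cite{Vsh}. Theorem \ref{thm3} is proved in \S\ref{sec:hyp}.

\section{Preliminaries about $\PNC$}\label{sec:prelim}

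\subsection{Description as a quotient stack}

Let $W=\mathrm{Sym}^dV^\vee$, the space of forms in $x,y,z$. Call $F\in W$ \emph{non-nodal at $p$} if its $1$-jet at $p$ vanishes and its Hessian there is degenerate. Let $\Delta\subset W$ be the set of forms that are non-nodal somewhere. By \cite[\S3.1]{CUY}, $\PNC=[\PP(W\smallsetminus\Delta)/\PGL_3]$. Hence
\[
\PNC=[(W\smallsetminus\Delta)/G],\qquad G=\GL_3/\mu_d .
\]
By excision \cite{EG}, $\CH^*(\PNC)=R/I$, where $R=\CH^*_G$ and $I$ is the image of $\CH^G_*(\Delta)$.

Let $T\subset G$ be the diagonal torus and $S=\CH^*_T=\Z[dt_1,u,v]$, where $u=t_2-t_1$ and $v=t_3-t_1$. The monomial $x^ay^bz^c$ has weight $H+ah_1+bh_2+ch_3$. If $3\nmid d$, the representation with Chern roots $H+\epsilon h_i$ identifies $G$ with $\GL_3$, so $R=\Z[a_1,a_2,a_3]$. If $3\mid d$, then $G=\PGL_3\times\Gm$ and $R=\CH^*_{\PGL_3}[H]$. In both cases $S$ is finite over $R$, and $S[1/3]$ is free over $R[1/3]=\Z[1/3][H,c_2,c_3]$.

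Suppose $3\mid d$, and let $\zeta$ be a primitive cube root of unity. Let $\E\cong(\Z/3)^2\subset\PGL_3$ be generated by $\diag(1,\zeta,\zeta^2)$ and a cyclic permutation. Then $\CH^*_{\E\times\Gm}/3=\F_3[\xi,\eta,H]$. By \cite{Vi}, the classes $\gamma_2,\gamma_3$ restrict to $0$, the class $\rho$ restricts to $\pm\xi\eta(\xi^2-\eta^2)$, and $\delta$ restricts to $-(\xi^6+\xi^4\eta^2+\xi^2\eta^4+\eta^6)$. So the kernel of restriction from $R$ is $\ft=(3,\gamma_2,\gamma_3)$, and
\[
\Phi:=\prod_{\chi\in\widehat{\E}}(H+\chi)=H^9+\delta H^3+\rho^2H .
\]
By \eqref{vistoli}, $\ft$ injects into $S$.

We will use localization for $\E$. For a quasi-projective $\E$-variety $M$, the map $\CH_*^\E(M^\E)\to\CH^\E_*(M)$ is onto after inverting the nonzero characters. Indeed, on a stratum with constant stabilizer $\E'\ne\E$, a nonzero character of $\E/\E'$ acts nilpotently.

\subsection{The incidence variety}

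Let $X$ be the variety of triples $(p,L,F)$, where $L$ is a line through $p$, the form $F$ is singular at $p$, and $T_pL$ lies in the kernel of the Hessian. It is a vector bundle over the flag variety and maps properly onto $\Delta$. Let $J\subset I$ be the image of $\CH_*^G(X)$ in $R$.

Restriction to $[1:0:0]$ gives $\CH^*_G(\PP^2)=\Z[A,u+v,uv]$, where $h=h_1$ and $A=H+dh$. The pushforward to a point is $\pi_*\phi=\sum_i\phi(h_i)/P'(h_i)$. This is the coefficient of $h^2$ in the remainder of $\phi$ modulo $P$. Put
\[
N=A(A+u)(A+v)(A+u+v)=\big(H+(d-3)h\big)\prod_i\big(H+(d-1)h+h_i\big).
\]
With $k=d-1$, the product over $i$ is congruent modulo $P$ to
\[
3k^2Hh^2+\big(3kH^2+(k-k^3)c_2\big)h+H^3+c_2H+(1+k^3)c_3 .
\]
Multiplying by the first factor gives $N\equiv r_2h^2+r_3h+r_4$.

When $d=3e$, put $\ell=e(e-1)=m/9$ and $\sigma=2e-1$, so that $\sigma^2=4\ell+1$. Then
\begin{equation}\label{bj}
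\begin{aligned}
b_2&=(9\ell+2)(2H^2-\ell\gamma_2),\qquad b_4=H\big(3H^3+\gamma_2H+\sigma(6\ell+1)\gamma_3\big),\\
b_3&=2\sigma H\big(3H^2-(9\ell+1)\gamma_2\big)+\ell(3\ell+1)\gamma_3,\\
j_6&=9\ell(3\ell+1)\delta-H^4\gamma_2+2\sigma H^3\gamma_3+(24\ell+5)H^2\gamma_2^2\\
&\quad-\sigma(8\ell+1)H\gamma_2\gamma_3-4\ell(4\ell+1)\gamma_2^3,\\
j_7&=9\sigma(6\ell+1)H\delta+H^4\gamma_3+8\sigma H^3\gamma_2^2-(24\ell+5)H^2\gamma_2\gamma_3\\
&\quad-4\sigma(8\ell+1)H\gamma_2^3+4\ell(4\ell+1)\gamma_2^2\gamma_3 .
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:J}
If $3\nmid d$, then $J$ is the ideal displayed in Theorem \ref{thm1}. If $3\mid d$, then $J\subset\ft$, and $J$ is generated by the first nine relations of Theorem \ref{thm2}. In both cases, after inverting $3$ and putting $J_0=(r_2,r_3,r_4)$,
\begin{equation}\label{JJ0}
J=2J_0+(Hr_2+dr_3,\ Hr_3+dr_4-dc_2r_2,\ Hr_4+dc_3r_2).
\end{equation}
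\end{proposition}

\begin{proof}
Over the standard flag, $X$ is cut out by the coefficients of $x^d$, $x^{d-1}y$, $x^{d-1}z$, $x^{d-2}yz$ and $x^{d-2}y^2$. So its class is $N(A+2u)$. The equivariant Chow ring of the flag variety has basis $1,v$ over $\CH^*_G(\PP^2)$. Pushing forward to $\PP^2$ is a divided difference in $u,v$, which sends $A+2u$ to $\pm2$ and $v(A+2u)$ to $\pm A$. Thus $J$ is the image under $\pi_*$ of the ideal $(2N,AN)$. The remainders of $2N$ and $AN$ give \eqref{JJ0}.

If $3\nmid d$, then $\CH^*_G(\PP^2)=R[w]/(w^3-a_1w^2+a_2w-a_3)$ with $w=H+\epsilon h$, and $N=n_2w^2+n_3w+n_4$. Modulo $2$, the class $A=\epsilon dw+\frac{1-\epsilon d}3a_1$ equals $a_1$ for $d$ even and $w$ for $d$ odd. The claim follows.

If $3\mid d$, then $\CH^*_G(\PP^2)=\Z[H,\tau,\kappa]$ with $\tau=3h$ and $\kappa=uv=P'(h)$, and $A=H+e\tau$. Since $\E$ has no fixed point on $\PP^2$, the image of $\pi_*$ lies in $\ft$ and can be computed in $S$. We have $\tau^2=3\kappa-\gamma_2$ and $\kappa^3=\delta-\gamma_2\kappa^2$. So $1,\tau,\kappa,\tau\kappa,\kappa^2,\tau\kappa^2$ generate over $R$. Their products with $N$ push forward to $j_2,\dots,j_7$. At the prime $3$ the classes $2j_i$ therefore generate $J$. Away from $3$ the elements $1,\tau,\kappa$ form a basis. Their products with $AN$ push forward, modulo the $2j_i$, to the other three relations.
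\end{proof}

\begin{lemma}\label{lem:low}
If $d=2$, then $I=J$. If $d=3$, then $I=J+(c_{10}(W))$ and $3c_{10}(W)\in J$. If $d\ge4$, then $I$ and $J$ agree in degrees at most $3$.
\end{lemma}

\begin{proof}
Pass to Borel constructions. A proper map is surjective on Chow groups if all its fibres have rational points. For $X\to\Delta$ this holds over forms with a unique non-nodal point, since the fibre is a point or the pencil of lines through a rational point. It also holds over forms with a unique multiple line, since a Brauer--Severi surface containing a line is split. For $d\le3$ these cases cover all nonzero non-nodal forms. The zero form has class $c_{\rm top}(W)$. For $d=2$ its fibre has a rational point because $G=\GL_3$. For $d=3$, the class $v\kappa$ has degree $\pm3$ on the flag variety, so $3c_{10}(W)\in J$.

For $d\ge4$, being non-nodal at two given points imposes six independent linear conditions and then two distinct irreducible quadratic ones. So forms with two non-nodal points have codimension at least $8-4=4$.
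\end{proof}

From now on $d\ge4$ unless stated otherwise, and we only need to consider degrees at least $4$. When working at a prime $p$, we tensor everything with $\Z_{(p)}$ and write $a\sim b$ for equality up to a unit.

\section{Curves with automorphisms}\label{sec:sym}

For a closed subgroup $\Gamma\subset T$, let $\fa_\Gamma\subset S$ be the ideal generated by the characters trivial on $\Gamma$. Then $\CH^*_\Gamma=S/\fa_\Gamma$. We use the same letter for a class in $R$ and for its image in $S$.

\begin{lemma}\label{lem:product}
Let $\Gamma'\subset\Gamma\subset T$, and suppose that $\Gamma$ fixes a form outside $\Delta$. Then $I$ vanishes on $\Gamma$. A $T$-stable subvariety $Z\subset\Delta\cap W^{\Gamma'}$, of codimension $c$ in $W^{\Gamma'}$, has class in $\fa_\Gamma\fa_{\Gamma'}^{c-1}$. If $\Delta\cap W^{\Gamma'}$ has codimension at least $2$ in $W^{\Gamma'}$, then $I\subset\fa_\Gamma\fa_{\Gamma'}$.
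\end{lemma}

\begin{proof}
For the first claim, restrict to the fixed form. The class $[Z]$ comes from $\CH^c_{T/\Gamma'}$ and vanishes on $\Gamma/\Gamma'$, which gives the second claim. Finally, $I$ maps into the image of $\CH^T_*(\Delta\cap W^{\Gamma'})$. That $S$-module is generated by the classes of $T$-stable subvarieties \cite[Theorem 2.1]{Br}.
\end{proof}

Here are the stabilizers in $T$ of some nodal forms, with $(x_1,x_2,x_3)=(x,y,z)$. Each is obtained by setting the weights of three monomials equal to zero.
\[
\begin{array}{c|l|l}
\text{name}&\text{form}&\text{group}\\\hline
\Gamma_j\ (0\le j\le3)&x_1\cdots x_j\,(x^{d-j}+y^{d-j}+z^{d-j})&\mu_{d-j}^2\\
C_1&x^{d-1}y+y^d+xz^{d-1}&\mu_{(d-1)^2}\\
C_2&y(x^{d-2}z+xy^{d-2}+z^{d-1})&\mu_{(d-2)^2}\\
C_3&x^{d-2}yz+xy^{d-1}+z^d&\mu_{m+1}\\
C_4&x^{d-1}y+y^{d-1}z+z^{d-1}x&\mu_{m+3}
\end{array}
\]
The forms for $C_1$ and $C_4$ are smooth, and the form for $C_3$ has one node. The others are transverse unions of lines and a smooth curve. On $C_1$ we have $3H=d(2-d)(t_3-t_2)$, and on $C_2$ we have $3H=(m+3)(t_3-t_2)$. So $3H$ generates the character group in both cases.

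\begin{lemma}\label{lem:finite}
Let $\Gamma\cong\mu_n^r\subset T$ and $p\mid n$. Let $B\subset R_{(p)}$ be a graded polynomial subring in $r$ variables, with the same image as $R$ in $\CH^*_\Gamma/p$. Then $B/n\to(\CH^*_\Gamma)_{(p)}/n$ is injective.
\end{lemma}

\begin{proof}
Modulo $p$ this is a finite map of polynomial rings in $r$ variables, so it is injective. Both sides are free over $\Z_{(p)}/n$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:codim}
The set $\Delta\cap W^{\Gamma'}$ has codimension at least $2$ in $W^{\Gamma'}$ in the following cases:
\begin{enumerate}
\item[(a)] $d$ is odd and $\Gamma'=\langle\diag(1,1,-1)\rangle$;
\item[(b)] $d$ is even and $\Gamma'=\{\diag(\pm1,\pm1,1)\}$;
\item[(c)] $3\mid d$ and $\Gamma'=\langle\diag(1,\zeta,\zeta^2)\rangle$;
\item[(d)] $3\mid d$ and $\Gamma'=\E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider (a)--(c). Non-nodality imposes at least two conditions at $[0:0:1]$ in (a), and at each vertex in (b) and (c). Every other point lies in a chart where $W^{\Gamma'}$ contains all quadratic polynomials in generators of the invariant ring. So all invariant $2$-jets occur. Non-nodality then imposes four conditions at a free point, and three at a point of a reflection line. Subtracting the dimensions of these sets of points gives the claim.

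In (d), write $d=3e$. The invariant ring is generated by $F_1=x^3+y^3+z^3$, $F_1'=xyz$, $F_2=x^3y^3+y^3z^3+z^3x^3$ and $F_3=(x^3-y^3)(y^3-z^3)(z^3-x^3)$.

Suppose $e\ge3$. The twelve non-free points are conjugate to a vertex under the normalizer of $\E$, and each imposes two conditions. At the nine common zeros of $F_1$ and $F_1'$ we have $F_2F_3\neq0$. Forms of the shapes $F_2^iF_3^j$ and $F_1F_2^iF_3^j$ show that a singularity there imposes at least two conditions. At all other points $W^\E$ spans the $1$-jets. So the pairs $(p,F)$, with $F$ singular at such a point $p$, form a smooth variety of dimension $\dim W^\E-1$. Its map to $W^\E$ fails to be immersive exactly at the non-nodal pairs. By generic smoothness, their image has codimension at least $2$.

For $e=2$ we show that the pencil spanned by $F_1F_1'$ and $x^6+y^6+z^6$ is nodal. The form $F_1F_1'$ is nodal. The Jacobian of $F_1,F_1',F_2$ is a multiple of $F_3$. So a singular point of $x^6+y^6+z^6+\mu F_1F_1'$ lies on $F_3=0$, and by symmetry we may take it to be $[x:1:1]$. With $w=x^3$ and $M=\mu x$, singularity means
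\[
w^2+2+M(w+2)=0=3w^2+M(2w+1).
\]
In the coordinates $[x:\exp(t):\exp(-t)]$ the Hessian is diagonal. It degenerates only if $M=-5w/2$ or $M=-4$. Neither is compatible with the two equations.
\end{proof}

\section{The Chow ring of $\PNC$ at odd primes}\label{sec:odd}

\begin{proposition}\label{prop:odd}
Let $p$ be odd, and if $p=3$ assume $3\nmid d$. Then $I=J$ at $p$. Moreover, $J$ contains all multiples of $(m+1)(m+2)^2H^2$ of degree at least $4$ when $p\ge5$.
\end{proposition}

\begin{proof}
For $p\ge5$ we have $J=J_0$. Using $s^2=4m+9$, one finds over $\Q$ that
\begin{equation}\label{elim}
r_4\equiv\frac{(m+1)(m+2)^2}{m^2(m+3)}\,(3H)^4\pmod{r_2,r_3}.
\end{equation}
There are four cases, and $p=3$ occurs only in the last.

(i) Suppose $p\nmid m(m+2)(m+3)$. By \eqref{elim}, $R/J=\Z_{(p)}[H]/((m+1)H^4)$. If $p\mid m+1$, then by Lemma \ref{lem:finite} this injects into $\CH^*_{C_3}$ in degrees at least $4$.

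(ii) Suppose $p\ge5$ and $p\mid m+3$. The relation $r_2$ eliminates $c_2$. Then $r_3$ reads $H^3\sim(m+3)c_3$, and $r_4$ reads $Hc_3=0$. In degrees at least $4$ the ring is $\Z_{(p)}[c_3]/(m+3)$, which injects into $\CH^*_{C_4}$ by Lemma \ref{lem:finite}.

(iii) Suppose $p\ge5$ and $p\mid m$. Successive substitution turns the three relations into
\begin{equation}\label{shape}
H^2\sim mc_2,\qquad Hc_2\sim mc_3,\qquad Hc_3=0 .
\end{equation}
These kill all multiples of $H$ and of $m$ in degrees at least $4$. What remains is $\Z_{(p)}[c_2,c_3]/(m)$. It is detected by $\Gamma_0$ or $\Gamma_3$, on which $H=0$.

(iv) Suppose $p\mid\nu:=m+2=(d-1)(d-2)$. If $3\mid d$, use the formulas for $a_i,n_i$ with either sign $\epsilon$; this is harmless since then $p\ge5$. We have $J=(n_2,n_3,n_4)$ and $n_2=\nu Y$, where $Y=\frac\nu3a_1^2-ma_2$. The coefficient of $a_3$ in $n_3$ is a unit, so $R=\Z_{(p)}[a_1,Y,n_3]$.

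Choose $j\in\{1,2\}$ with $p\mid d-j$. By Lemma \ref{lem:finite}, $\Z_{(p)}[a_1,Y]/(\nu)$ embeds in $\CH^*_{\Gamma_j}/\nu$. So $n_4$ is divisible by $\nu$ modulo $n_3$, and \eqref{elim} gives
\[
R/J=\Z_{(p)}[a_1,Y]/(\nu Y,\ \nu^2a_1^4).
\]
Restriction to $\Gamma_j$ shows that an element of $I$ of degree $k\ge4$ is congruent to some $\alpha a_1^k$. Restriction to $C_j$ then gives $\nu^2\mid\alpha$.

The last assertion is visible in each case.
\end{proof}

\section{The Chow ring of $\PNC$ at the prime $2$}\label{sec:two}

\subsection{A family of even polynomials}

Put $D=2\lfloor d/2\rfloor$. Let $\lambda$ be the cocharacter of $T$ acting on $x^ay^bz^c$ with weight $a+b-D$. For a homogeneous class $\omega$, write $\lambda(\omega)$ for its value on $\lambda$.

\begin{lemma}\label{lem:lambda}
If $\omega\in I$ is homogeneous, then $2D(D-2)$ divides $\lambda(\omega)$. If $4\mid D$ and $\deg\omega$ is odd, then $4D(D-2)$ divides $\lambda(\omega)$.
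\end{lemma}

\begin{proof}
Let $f=x^D+y^D$. Let $\mathbb A$ be the affine space of forms $z^{d-D}(f+qz^{D-2}+az^D)$, with $q$ a binary quadric. Let $K\subset\GL_2$ be generated by the scalars, $\diag(1,-1)$ and the swap of $x$ and $y$. The form $f$ is semi-invariant under $K$. After rescaling we get a homomorphism $K\to G$ that preserves $\mathbb A$ and equals $\lambda$ on the scalars. The scalars act on $q$ with weight $\beta=2-D$ and on $a$ with weight $-D$.

All members of $\mathbb A$ are nodal along $z=0$. So a member lies in $\Delta$ exactly when $\varphi=f+q$ has a degenerate critical point $o$ with value $-a$. If $o=0$, then $q$ has a double root. Suppose $o\ne0$. Euler's formula gives $\mathrm{Hess}_o\varphi(o,\cdot)=(D-2)\,df$, so the kernel of the Hessian is spanned by $(-f_y,f_x)$. It follows that
\[
\mathrm{Jac}(f,q)=f_x\varphi_y-f_y\varphi_x
\]
has a multiple root at $[o]$. Let $\mathcal K_1,\mathcal K_2$ be the cones of those $q$ for which $q$, respectively $\mathrm{Jac}(f,q)$, has a multiple root.

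The projection $\Delta\cap\mathbb A\to\mathcal K_1\cup\mathcal K_2$ is a graded map of cones whose fibre over $0$ is $\{0\}$, so it is finite. Over $\Delta\cap\mathbb A$, the coordinate $a$ is a section of a line bundle and has the same class as the zero section. Hence $\lambda(\omega)=-D\lambda(\omega')$, where $\omega'\in\CH^*_K$ is supported on $\mathcal K_1\cup\mathcal K_2$ and $\deg\omega'=\deg\omega-1$.

Each $\mathcal K_i$ is the discriminant of a net of binary forms of degree $n\in\{2,D\}$. The nets are $\langle x^2,xy,y^2\rangle$ and $\langle x^D-y^D,x^{D-1}y,xy^{D-1}\rangle$. Both define immersions $\PP^1\to\PP^2$, which are therefore birational onto their images. The pairs (multiple root, $q$) form a line bundle over $\PP^1$, and by biduality it maps birationally onto $\mathcal K_i$. So $\CH^K_*(\mathcal K_1\cup\mathcal K_2)$ is generated by classes from these two line bundles and classes supported on finitely many lines through $0$.

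Restricted to the scalars, the line bundle has class $(\beta+(n-1)\varepsilon)^2$ in $\PP^1\times\mathbb A^3$, where $\varepsilon$ is the class of a point. Its Chow group is generated over $\CH^*_K$ by $1$ and $c_1^K(\mathcal O(1))$, which restricts to $\varepsilon\pm1$. The two pushforwards have degrees $1$ and $2$, and values
\[
2(n-1)\beta\qquad\text{and}\qquad\beta\big(\beta\pm2(n-1)\big).
\]
Both values are divisible by $2\beta$. If $4\mid D$, the second is divisible by $4\beta$. Moreover, odd-degree elements of $\CH^*_K$ take even values. Indeed $K$ contains the quaternion group $Q_8$, and $H^*(Q_8,\F_2)$ restricts to zero on the centre in degrees not divisible by $4$.

The only $K$-stable lines are spanned by $xy$ and $x^2\pm y^2$, and none lies in $\mathcal K_1\cup\mathcal K_2$. So every $K$-orbit of lines in $\mathcal K_1\cup\mathcal K_2$ has even size. A class supported on such an orbit is a transfer plus a class supported at $0$. Its value lies in $(2\beta^2,\beta^3)\subset(4\beta)$.

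Thus $2\beta\mid\lambda(\omega')$ always, and $4\beta\mid\lambda(\omega')$ if $4\mid D$ and $\deg\omega'$ is even.
\end{proof}

\subsection{Computation of the ideal}

\begin{proposition}\label{prop:two}
We have $I=J$ at $2$. Moreover, $J$ contains all multiples of $8g^2H^2$ of degree at least $4$.
\end{proposition}

\begin{proof}
Put $Z'=H^3+c_2H+s(4g-1)c_3$ and $Y'=3(10g-1)H^2-(64g^2-38g+1)c_2$. Then $r_4=HZ'$, and
\begin{align*}
(64g^2-38g+1)\,r_2&=4g\big((g-1)Y'+81g(2g-1)H^2\big),\\
s(4g-1)\,r_3&=2\big((g-1)(2g+1)Z'+gHY'\big).
\end{align*}
Rescale $Y',Z'$ by units to obtain $Y,Z$ such that $R=\Z_{(2)}[H,Y,Z]$ and $r_i\sim f_i$, where
\[
f_2=4g\big((g-1)Y-gH^2\big),\qquad f_3=2\big((g-1)Z-gHY\big),\qquad f_4=HZ .
\]
We have $Y\equiv H^2+c_2$ and $Z\equiv H^3+c_2H+c_3$ modulo $2$. By \eqref{JJ0},
\[
J=(2,H)J_0\quad(d\text{ even}),\qquad J=2J_0+(f_3+Hf_2,\ f_4+Yf_2,\ Zf_2)\quad(d\text{ odd}).
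\]
The combinations $Hf_3$, $Zf_3$, $Yf_2$, $Zf_2$ and $H^2f_2$ show that $J_0$ contains
\begin{equation}\label{inJ0}
2gH^2Y,\quad 2(g-1)Z^2,\quad 4g(g-1)Y^2,\quad4g(g-1)YZ,\quad4g^2H^4 .
\end{equation}
Since $2J_0\subset J$, this proves the last assertion.

On $\lambda$ we have $(h_1,h_2,h_3)=(\frac13,\frac13,-\frac23)$ and $H=\frac23d-D$. The polynomial $N(h)$ vanishes doubly at $\frac13$, so its remainder is $D(D-2)(D-1)^2(h-\frac13)^2$. Since $D(D-2)\sim4g(g-1)$, we get
\begin{gather*}
\lambda(H)\sim2(g-1),\qquad\lambda(Y)\sim1,\qquad\lambda(Z)\sim2g,\\
\lambda(f_2)\sim\lambda(f_4)\sim4g(g-1),\qquad \lambda(f_3)\sim8g(g-1).
\end{gather*}

For $d$ odd we also use the cocharacter $\lambda'$ given by $(t_1,t_2,t_3)=(1-d,0,1)$. Apply Lemmas \ref{lem:product} and \ref{lem:codim}(a) with $\Gamma=C_1$. We have $\lambda'(\fa_{C_1})=((d-1)^2)$ and $\lambda'(\fa_{\Gamma'})\subset(2)$, so
\begin{equation}\label{lambda'}
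\lambda'(I)\subset(8g^2),\qquad\lambda'(H)\sim1,\qquad\lambda'(r_2)=d(d-1)^2(d-2)(m+1)\sim4g^2 .
\end{equation}
Now let $\omega\in I$ have degree $k\ge4$.

\emph{Step 1: $\omega\in J_0$.} On $\Gamma_0$ and $\Gamma_3$ we have $H=0$. On $\Gamma_1$ we have $H=-h_1$, and on $\Gamma_2$ we have $H=h_3$; in both cases $Z=0$. By Lemma \ref{lem:finite}, $\omega(0,Y,Z)$ is divisible by $2(g-1)$, and $\omega(H,Y,0)$ is divisible by $2g$. Using $f_3$, $f_4$ and \eqref{inJ0}, we obtain
\[
\omega\equiv2g\alpha H^k+\beta M\pmod{J_0},\qquad M=\begin{cases}2g(g-1)Y^{k/2}&k\text{ even},\\2gHY^{(k-1)/2}&k\text{ odd}.\end{cases}
\]
Here $2M\in J_0$. For $k$ odd, this is because \eqref{inJ0} and $f_3$ put both $2(g-1)M$ and $2gM$ in $J_0$.

The values of $\lambda$ on the degree $k$ part of $I+J_0$, and on $2gH^k$, are all divisible by $2\lambda(M)$. So $\beta$ is even and $\omega\equiv 2g\alpha H^k$. If $d$ is odd, then $J_0=J+(r_2)$, and \eqref{lambda'} gives $2g\mid\alpha$. If $d$ is even, then $2g\alpha H^{k+1}\in I$, and restriction to $C_2$ gives $2g\mid\alpha$. So $\omega\in J_0$ by \eqref{inJ0}.

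\emph{Step 2: $\omega\in J$.} The identities
\begin{align*}
\big((g-1)Z-gHY\big)f_2&=2g\big((g-1)Y-gH^2\big)f_3,\\
H^2Yf_2&=2\big((g-1)Y-gH^2\big)\big(2(g-1)f_4-Hf_3\big),\\
Z^2f_2&=2gY(Zf_3+2gYf_4)-4g^2HZf_4
\end{align*}
show that the three left-hand sides lie in $J$.

If $d$ is odd, $J_0/J$ is generated by $f_2$ over $\F_2[H,Y]$. If $d$ is even, write $\omega\equiv\sum\phi_if_i$ modulo $J$, with $\phi_i\in\F_2[Y,Z]$. Lemmas \ref{lem:product} and \ref{lem:codim}(b), with $\Gamma=\Gamma_0$, give $\omega\in(2,H)(d,H)$. This holds in $S$, and hence in $R$. The module $(d,H)/(2,H)(d,H)$ is free over $\F_2[Y,Z]$ on $d$ and $H$. In it $f_2,f_3,f_4$ become $0,Zd,ZH$. Thus $\phi_3=\phi_4=0$.

In all cases, therefore, $\omega\equiv(\alpha H^{k-2}+\beta M')f_2$ modulo $J$, with $\alpha=0$ if $d$ is even. Here $M'$ is a power of $Y$ when $k$ is even. When $k$ is odd, it is a positive power of $Y$ times $H$ if $d$ is odd, and a power of $Y$ times $Z$ if $d$ is even.

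If $k$ is even, Lemma \ref{lem:lambda} shows that $\beta$ is even. Suppose $k$ is odd. If $4\nmid D$, then $g\equiv d\pmod2$, and $M'f_2\in J$ by the first identity. If $4\mid D$, then $\lambda(M')\sim2$, and the second part of Lemma \ref{lem:lambda} shows that $\beta$ is even. Finally, for $d$ odd, \eqref{lambda'} shows that $\alpha$ is even. So $\omega\in J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Combine Lemma \ref{lem:low} with Propositions \ref{prop:J}, \ref{prop:odd} and \ref{prop:two}.
\end{proof}

\section{The Chow ring of $\PNC$ at the prime $3$}\label{sec:three}

In this section $d=3e$ and we work over $\Z_{(3)}$, so $J=(j_2,\dots,j_7)$. We will show that $I=J+(3H^2\delta,\theta)$.

\subsection{A normal form}

In this subsection we allow $d=3$, where $\Gamma_3$ is the torus fixing $xyz$. For $k\ne1$, let $\gamma_{(k)}$ be the monomial $\gamma_2^a\gamma_3^b$ of degree $k$ with $b\le1$. The monomials $\delta^jH^i\gamma_{(k)}$ are a basis of $R$ modulo torsion. A combination of those with $j=0$ is called \emph{$\delta$-free}.

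\begin{lemma}\label{lem:normal}
Let $\omega\in\ft$ be homogeneous of degree at least $4$, and suppose it vanishes on $\Gamma_0$ and $\Gamma_3$. If $\omega$ is $\delta$-free, then $\omega\in J$. In general, $\omega$ is congruent modulo $J$ to a combination of the classes $\delta^i\phi$, with $i\ge1$ and
\[
\phi\in\{3\ell,\ 3H,\ 3H^2,\ 3H^3,\ 3H\gamma_2,\ 3\ell\gamma_3\}.
\]
Moreover, $9\ell\delta$ and $9H\delta$ lie in $J$.
\end{lemma}

\begin{proof}
In $\Z_{(3)}[H,\gamma_2,\gamma_3]$, the ideal $(b_2,b_3,b_4)$ contains the part of $(H,\ell)$ of degree at least $4$. If $3\mid\ell$, this is because the $b_i$ reduce to the shape \eqref{shape}, with $\ell$ in place of $m$. If $3\nmid\ell$, then $b_2,b_3$ eliminate $\gamma_2,\gamma_3$, and \eqref{elim} gives $b_4\sim H^4$. Since $3b_i\in J$, all multiples of $3H$ and $3\ell$ of degree at least $4$ in this polynomial ring lie in $J$. Modulo these, $-j_4$ and $j_5$ become
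\[
H^2\gamma_2-\sigma H\gamma_3-\ell\gamma_2^2\qquad\text{and}\qquad H^2\gamma_3+\sigma H\gamma_2^2-\ell\gamma_2\gamma_3 .
\]
So a $\delta$-free element of $\ft$ of degree $k\ge4$ is congruent to some $\alpha\gamma_{(k)}+\beta H\gamma_{(k-1)}$. This lies in $J$ if $3\ell\mid\alpha$ and $3\mid\beta$.

Write $\omega\equiv\sum\delta^i\omega_i$, where each $\omega_i\in\ft$ is $\delta$-free and is in this reduced form if its degree is at least $4$. Let $\alpha_i$ and $\beta_i$ be the coefficients of $\gamma_{(k)}$ and $H\gamma_{(k-1)}$ in $\omega_i$, where $k=\deg\omega_i$; we take $\beta_i=0$ for $k\le2$.

The Chow rings of $\Gamma_0$ and $\Gamma_3$ are $\Z[u,v]/(3nu,3nv)$, with $n=e$ and $n=e-1$ respectively. In them $H=-n\tau$, so $3H=0$. Modulo $3$ we have $\gamma_2\equiv-\tau^2$ and $\gamma_3\equiv\tau^3$, and $\tau,\delta$ are algebraically independent. So the vanishing of $\omega$ says that $\alpha_i\pm n\beta_i\equiv0\pmod{3n}$ for both values of $n$, with a sign depending only on $k$. This forces $3\mid\beta_i$ and then $3\ell\mid\alpha_i$. Hence $\omega_i\in J$ if $k\ge4$. For $k\le3$ we obtain the listed classes, since $3\ell\gamma_2\equiv6H^2$ modulo $j_2$.

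By \eqref{bj}, the $\delta$-free parts of $j_6$ and $j_7$ vanish on $\Gamma_0$ and $\Gamma_3$, so they lie in $J$. Thus $9\ell\delta$ and $9\sigma H\delta$ lie in $J$. Since $\sigma^2-4\ell=1$, so does $9H\delta$.
\end{proof}

On both groups $H^2(H^2+\gamma_2)=n^2(n^2-1)\tau^4=0$, so $\theta$ vanishes on them. Also $\theta\equiv H\Phi$ modulo $\ft$. In degree $10$ the list in Lemma \ref{lem:normal} is empty. Therefore:
\begin{equation}\label{ten}
\text{if $\theta'\in I$ has degree $10$ and $\theta'\equiv H\Phi\pmod\ft$, then $\theta'-\theta\in J$.}
\end{equation}

\subsection{Two further relations}

From here on $d\ge6$.

\begin{proposition}\label{prop:ten}
We have $\theta\in I$ and $I\subset(\theta)+\ft$.
\end{proposition}

\begin{proof}
Let $M=\mathrm{Sym}^3\PP^2$, and let $M^\circ$ be the open set of non-collinear triples. Let $\mathcal Y\subset M\times W$ consist of the pairs in which the form is non-nodal at all the points. The $2$-jets at the vertices of a triangle are independent, so $\mathcal Y$ has codimension $12$ over $M^\circ$. Let $\mathcal V$ be the rank $3$ permutation bundle on $M^\circ$. Extend $c_2(\mathcal V)^2\cap[\mathcal Y|_{M^\circ}]$ to a class in $\CH^G_*(\mathcal Y)$ and push it to $W$. This gives $\theta'\in I$, of degree $12+4-6=10$.

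We compute $\theta'$ modulo $\ft$ by localization for $\E$. The fixed points in $M$ are four triangles, all in $M^\circ$. They correspond to the pairs $\pm\chi$ of nonzero characters, the vertices being the fixed points of $\ker\chi$. At such a triangle:
\begin{itemize}
\item $c_2(\mathcal V)^2=\chi^4$;
\item the nine coefficients of the $1$-jets form the regular representation, with Euler class $\Phi$;
\item the three Hessian determinants contribute $2H(2H+\chi)(2H-\chi)=-H(H^2-\chi^2)$;
\item the tangent space is the sum of the six characters outside $\langle\chi\rangle$, with Euler class $-\rho^2/\chi^2$.
\end{itemize}
Summing over the four pairs, $\sum\chi^6=0$ and $\sum\chi^8=-\rho^2$. Hence
\[
\theta'\equiv\frac{H\Phi}{\rho^2}\sum_{\pm\chi}(H^2\chi^6-\chi^8)=H\Phi ,
\]
and $\theta\in I$ by \eqref{ten}.

Conversely, let $\omega\in I$, and consider its image in $\F_3[\xi,\eta,H]$. The smooth form $x^d+\zeta y^d+\zeta^2z^d$ spans a nonzero character $\chi$ of $\E$, so the image is divisible by $H+\chi$. The normalizer of $\E$ permutes the nonzero characters transitively, so this holds for all of them. By Lemma \ref{lem:codim}(d), some two-dimensional subspace of $W^\E$ meets $\Delta$ only at $0$. So the image is also divisible by $H^2$, and hence by $H\Phi$. As $H\Phi$ is monic in $H$, the division can be carried out in $R/\ft$.
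\end{proof}

\begin{proposition}\label{prop:eight}
We have $3H^2\delta\in I$.
\end{proposition}

\begin{proof}
Put $B=A+u+v$ and $q=AB=H^2+\sigma H\tau+\ell\tau^2$. The non-nodal pairs $(p,F)$ form a local complete intersection in $\PP^2\times W$, with normal weights $A$, $A+u$, $A+v$, $2B$. Push its structure sheaf forward to $W$. The resulting class $\Xi$ in equivariant $K$-theory vanishes off $\Delta$. So its eighth Newton class $\omega$, an integer polynomial in its Chern classes, lies in $I$. By Proposition \ref{prop:ten}, $\omega\in\ft$, so we may compute it in $S\otimes\Q$ as $8!\,\mathrm{ch}_8(\Xi)$.

With $\psi(t)=(1-\exp(-t))/t$, Riemann--Roch gives
\[
\mathrm{ch}(\Xi)=\pi_*\Big(2N\,\frac{\psi(A)\psi(A+u)\psi(A+v)\psi(2B)}{\psi(-u)\psi(-v)}\Big).
\]
Let $Q$ be $27$ times the degree $6$ part of the fraction. Since $8!\sim9$, we have $\omega\sim\frac13\pi_*(NQ)$. Up to degree $6$, the series $\psi(\sqrt3\,t)$ is $3$-integral and congruent to $1-t^2$ modulo $\sqrt3$. So $Q\in\Z_{(3)}[H,\tau,\kappa]$, and modulo $3$ it is the degree $6$ part of
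\[
\frac{(1-A^2)(1-B^2)(1-(A+u)^2)(1-(A+v)^2)}{(1-u^2)(1-v^2)}
=(1-2q-\tau^2+q^2)\Big(1+\frac{2q(\kappa-1)+q^2}{(1+\kappa)^2-\tau^2}\Big).
\]
In this part the coefficient of $\kappa^3$ is $0$, and that of $\kappa^2$ is $-10q\equiv-q$.

Changing $Q$ by a multiple of $3$ changes $\frac13\pi_*(NQ)$ by an element of $J$. Using $\tau^2\equiv-\gamma_2$, we get
\[
\tfrac13\pi_*(NQ)\equiv-\tfrac13\big((H^2-\ell\gamma_2)j_6+\sigma Hj_7\big)+\tfrac13\sum_{i=2}^5\phi_ij_i\pmod J,
\]
with $\phi_i\in\Z_{(3)}[H,\gamma_2]$. By \eqref{bj}, the right side is a $\delta$-free element of $\ft$ plus
\[
-3\delta\big(\ell(3\ell+1)(H^2-\ell\gamma_2)+\sigma^2(6\ell+1)H^2\big).
\]
Modulo $J$ we have $9H\delta\equiv9\ell\delta\equiv0$ and $3\ell\gamma_2\equiv6H^2$. So this term is congruent to $-3(\ell-2\ell+\sigma^2)H^2\delta\equiv-3H^2\delta$. It vanishes on $\Gamma_0$ and $\Gamma_3$, as does $\omega$. So the $\delta$-free element vanishes there too, and lies in $J$ by Lemma \ref{lem:normal}.
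\end{proof}

\subsection{Completeness of the relations}

Let $\Gamma=\langle\diag(1,\zeta,\zeta^2)\rangle$, $W'=W^\Gamma$ and $\Delta'=\Delta\cap W'$. The normalizer $\sN$ of $T$ acts on $W'$. Every element of $I$ has the same image in $S$ as some class in $\CH^\sN_*(\Delta')$. Here and below, degrees and codimensions are taken in $W'$.

Put $\tau_i=3h_i$ and $\fp=\fa_\Gamma=(H,\tau_1,\tau_2)$. Then $S/\fp=\Z_{(3)}[u]/(3u)$, and $S_3$ acts on $u$ by the sign. Choose $j\in\{0,3\}$ with $d-j\sim3\ell$, and put $\fa=\fa_{\Gamma_j}\subset\fp$. By Lemmas \ref{lem:product} and \ref{lem:codim}(c), $\CH^T_*(\Delta')$ maps into $\fa\fp$.

\begin{lemma}\label{lem:parity}
Let $Y\subset\Delta'$ be closed and $\sN$-stable, of codimension at least $c\in\{2,4\}$. Let $\omega\in S$ be the image of a class in $\CH^\sN_*(Y)$ of odd degree $k$. Then $\omega\in\fa\fp^2$ if $c=2$, and $\omega\in\fa\fp^4+H\fp^3$ if $c=4$.
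\end{lemma}

\begin{proof}
We may assume $k>c$. By Lemma \ref{lem:product}, $\omega\equiv\sum_Z\phi_Z[Z]$ modulo $\fa\fp^c$, where $Z$ runs over the components of $Y$ of codimension $c$. Write $\phi_Z\equiv n_Zu^{k-c}$ modulo $\fp$, with $n_Z\in\{0,\pm1\}$. This residue is the $\Gamma$-equivariant restriction of the class to a general point of $Z$. As $k-c$ is odd, $\sN$-equivariance gives $n_{wZ}=\mathrm{sgn}(w)n_Z$ for $w\in S_3$.

So $\omega\equiv u^{k-c}\sum n_Z[Z]$ modulo $\fa\fp^c$, and the sum is an alternating form of degree $c$ in $H,\tau_1,\tau_2$. Such a form is zero for $c=2$. For $c=4$ it is a multiple of $H\prod_{i<j}(\tau_i-\tau_j)$.
\end{proof}

\begin{lemma}\label{lem:strata}
Let $e\ge3$, and put $q_i=(H+e\tau_i)(H+(e-1)\tau_i)$. Every $\omega\in I$ of odd degree can be written in $S$ as
\[
\omega=H\omega'+\sum_{w\in S_3}w(\phi q_1)+\omega'',\qquad\omega'\in\fa\fp,\quad\phi\in S,\quad\omega''\in\fa\fp^4+H\fp^3 .
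\]
\end{lemma}

\begin{proof}
Let $Y$ be the closure of the set of forms in $W'$ that are non-nodal at two vertices or at two distinct free $\Gamma$-orbits. We first show that $Y$ has codimension at least $4$. Two vertices impose four conditions.

The quotient $\PP^2/\Gamma$ is the cubic surface $X_1X_2X_3=X_0^3$, and $W'$ consists of the forms of degree $e$ on it. Take two smooth points whose joining line is not on the surface. The line is transverse to the surface at one of them. Cubic cones with vertex at the other point show that the two $2$-jets are independent. This gives codimension $8-4$.

The only lines on the surface are the images of the coordinate lines. Near $x=0$, in the chart $z=1$, write
\[
F=g_0(t)+xy\,g_1(t)+(xy)^2g_2(t)+\cdots,\qquad t=y^3,\quad\deg g_i\le e-i .
\]
Non-nodality at a point $t\ne0$ of this line means
\begin{equation}\label{line}
g_0=g_0'=g_1=0,\qquad2g_0''g_2=(g_1')^2 .
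\end{equation}
The linear conditions at two such points are independent, which gives codimension $6-2$.

Let $\Delta_1\subset\Delta_2\subset\Delta'$ be the closed sets of forms that are non-nodal at a vertex, respectively at a point of a coordinate line. Outside $Y$, each of $\Delta'\smallsetminus\Delta_2$, $\Delta_2\smallsetminus\Delta_1$ and $\Delta_1$ is the proper bijective image of the corresponding incidence variety. We treat them in turn, using excision.

We need one observation. The forms that are non-nodal at a given free orbit make up a vector bundle over the cone of degenerate binary quadrics. That cone is resolved by a line bundle over $\PP^1$. Up to constants, the zero section is twice the hyperplane class, and it is contracted. Since $2$ is invertible, the equivariant Chow group of the cone is generated by its fundamental class.

The group $\sN$ acts transitively on the $\Gamma$-orbits off the coordinate lines, with stabilizer $(\E\rtimes\Z/2)\times\Gm$. The involution acts on $\E$ by $-1$. So every odd-degree class for this stabilizer is divisible by $H$. The first stratum therefore contributes $H\omega'$.

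On the other two strata, every class is a transfer from $T$, because $2$ is invertible. Non-nodality at the $i$-th vertex is a linear condition of class $q_i$. By the observation, the $T$-equivariant Chow group of the second stratum is generated over $S$ by three fundamental classes. It remains to show that these lie in $(q_1,q_2,q_3)$.

The equations \eqref{line} define a flat family that extends over $t=0$, and by symmetry over $t=\infty$. Put $\Theta=\tau_2-\tau_3$, the weight of $t$, and write $q_i=A_iB_i$ for the given factorization. By localization on $\PP^1$, the class of the family is
\[
\pm\frac2\Theta\Big(q_3(A_3+\Theta)(B_3+\Theta)-q_2(A_2-\Theta)(B_2-\Theta)\Big).
\]
This lies in $(q_2,q_3)$, since $\Theta$ divides $q_3-q_2$. What is left is supported on $Y$, and Lemma \ref{lem:parity} applies to it.
\end{proof}

\begin{proposition}\label{prop:three}
For $d\ge6$ we have $I=J+(3H^2\delta,\theta)$ at $3$.
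\end{proposition}

\begin{proof}
Let $\omega\in I$ be homogeneous of degree at least $4$. By Proposition \ref{prop:ten} we may assume $\omega\in\ft$. Apply Lemma \ref{lem:normal} and use $j_2$ and $j_3$. Modulo $J+(3H^2\delta)$, the class $\omega$ becomes a multiple of one of
\[
3\ell\delta^i,\qquad3H\delta^i,\qquad3\ell\gamma_3\delta^i\qquad(i\ge1),
\]
and the last is needed only when $3\mid\ell$. Three times each of them lies in $J$. So it suffices to show that none of them lies in $I$.

Let $\mathcal O=\Z_3[t]/(t^3-t-1)$, the unramified cubic extension of $\Z_3$. For $b\in3\Z$, define $\ev_b:S\to\mathcal O$ by sending $H$ to $b$ and the $h_i$ to the three roots. Then $c_2\mapsto-1$, $c_3\mapsto1$, $\delta\mapsto23$, and $\ev_b(\fp)\subset(3)$.

By Lemma \ref{lem:parity}, $\ev_3$ sends odd-degree elements of $I$ into $(27)$. So $3H\delta^i\notin I$.

Now put $\ev=\ev_{9\ell\sigma}$. Then $\ev(\fa)\subset(3\ell)$, so $\ev(I)\subset(9\ell)$. Hence $3\ell\delta^i\notin I$.

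Finally let $3\mid\ell$, so that $e\ge3$. We claim that $\ev$ sends every element of $I$ of degree $6i+3$ into $(243\ell)$. This suffices, since $\ev(3\ell\gamma_3\delta^i)\sim81\ell$. The claim is clear for the terms $H\omega'$ and $\omega''$ of Lemma \ref{lem:strata}. The remaining term evaluates to the trace from $\mathcal O$ to $\Z_3$ of $\ev(\phi'q_1)$, where $\phi'\in\Z_{(3)}[H,\tau,\kappa]$ has degree $6i+1$. We have
\[
\ev(q_1)\equiv9\ell t^2+27\ell t\pmod{81\ell}.
\]
Monomials of $\phi'$ divisible by $H$ or by $\tau^3$ evaluate into $(27)$, so they can be ignored. Only $\tau\kappa^{3i}$ is left, and $\ev(\kappa^3)=(3t^2-1)^3\equiv-1\pmod9$. Modulo $243\ell$, its contribution is
\[
\pm\big(27\ell\,\mathrm{Tr}(t^3)+81\ell\,\mathrm{Tr}(t^2)\big)=\pm(81\ell+162\ell)\equiv0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The integer $C=2(m+1)(m+2)^2$ is prime to $3$. Let $d\ge6$. At $3$ the theorem is Proposition \ref{prop:three}. At every other prime, Propositions \ref{prop:odd} and \ref{prop:two} show that $I=J$ and that the last two relations lie in $J$.

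Let $d=3$. Then $2j_2=24H^2$, so $3CH^2\delta\in J$ and $C\theta\in J[1/3]$. By Lemma \ref{lem:low}, $I=J$ away from $3$. As a representation of $\E$, the space $W$ is the regular representation plus a trivial one. So $c_{10}(W)\equiv H\Phi$ modulo $\ft$, and \eqref{ten} gives $I=J+(\theta)$ at $3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In degree $2$, the ring $R$ is $\Z^2$ and $I$ is spanned by $2r_2$. This class equals $8g(\frac g3a_1^2-(g-1)a_2)$ if $3\nmid d$, and $24g(H^2-\frac\ell2\gamma_2)$ if $3\mid d$. The bracket is primitive in both cases.

By \eqref{elim}, $R/I$ is torsion in degrees at least $4$. If $p\mid m(m+1)(m+2)(m+3)$, then a group in the table of \S\ref{sec:sym} has order divisible by $p$. Its Chow ring modulo $p$ is finite over $R/I$, so $R/I$ has $p$-torsion. For other $p$, case (i) of Proposition \ref{prop:odd} gives $\Z_{(p)}[H]/(H^4)$.
\end{proof}

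\section{The rational Chow ring of nodal hypersurfaces}\label{sec:hyp}

\begin{proof}[Proof of Theorem \ref{thm3}]
With rational coefficients we may work with $\GL_{n+1}$ acting on forms, and proper surjections are surjective on Chow groups. Let $t_0,\dots,t_n$ be the weights of the variables, $p_i=\sum_jt_j^i$, $h=c_1(\mathcal O(1))$ and $P(h)=\prod(h-t_j)$. The pairs $(p,F)$ with $F$ singular at $p$ have class $U=\prod_j((d-1)h+t_j)$. The ideal of relations is $\pi_*(U\mathfrak k)$, where $\mathfrak k\subset\CH^*_{\GL_{n+1}}(\PP^n)$ is the ideal of classes supported on the degenerate forms in $\mathrm{Sym}^2\Omega\otimes\mathcal O(d)$.

Put $\alpha=d/2-1$. The power sums of the Chern roots of $\Omega(d/2)$ are
\[
\psi_i=\sum_j(t_j+\alpha h)^i-(\alpha+1)^ih^i ,
\]
and $\CH^*_{\GL_{n+1}}(\PP^n)=\Q[h,\psi_1,\dots,\psi_n]$. A nondegenerate form makes $\Omega(d/2)$ self-dual, so $\psi_1,\psi_3\in\mathfrak k$. On a maximal torus of the stabilizer of such a form, $h$ and $\psi_2$ are algebraically independent. So $\psi_1$ generates $\mathfrak k$ in degrees at most $2$. All relations not coming from $\psi_1$ thus have degree at least $4$.

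We have $\psi_1=\beta(h-a)$, where $\beta=n\alpha-1>0$ by hypothesis and $a=-p_1/\beta$. The relations coming from $\psi_1$ say that $P$ divides $(h-a)U$. With $k=1-d$, this reads
\[
(h-a)\prod_j(h-t_j/k)=(h-b)\prod_j(h-t_j),\qquad b=\Big(1+\frac{\beta d}{d-1}\Big)a .
\]
Equivalently, $(1-k^{-i})p_i=a^i-b^i$ for $2\le i\le n+2$. Since $|k|\ge2$, these equations express $p_2,\dots,p_{n+1}$ as negative multiples of powers of $a$. So the Chow ring is generated by $a$, with no relation in degree at most $3$.

Modulo these relations, $\pi_*(U\psi_3)=\psi_3(a)\,\pi_*U$. Here $\pi_*U=d(d-1)^np_1$, and
\[
\psi_3(a)=p_3+3\alpha p_2a-\big(2\alpha^2\beta+(\alpha+1)(2\alpha+1)\big)a^3 .
\]
Each of the three terms is a negative multiple of $a^3$. Hence $a^4=0$.
\end{proof}

\end{document}
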